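\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\gr}{\operatorname{gr}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Torsion in the lower central series of a free associative ring and De Rham cohomology of the free Lie ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $B_\ell=L_\ell/L_{\ell+1}$ be the lower central series quotients of the free associative algebra $A_n$. Bhupatiraju, Etingof, Jordan, Kuszmaul and Li found torsion in these quotients over $\ZZ$, and asked what pattern it follows for $\ell>2$.

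We show that for $n\le 3$ the torsion comes from the De Rham cohomology of the symmetric algebra of the free Lie ring. For these $n$ we compute the multigraded Hilbert series of $B_\ell(A_n(\FF_p))$ for all $\ell$ and all primes $p$. We determine the $p$-torsion of $B_\ell(A_n(\ZZ))$ in every multidegree not divisible by $p^2$, and in every multidegree if $\ell\le p^2+2$. We also list all pairs $(\ell,p)$ for which $p$-torsion occurs. This proves the conjectures of these authors for $n\le3$, and answers their two questions on higher torsion for $n=2$. Finally, we prove their conjecture on $B_2(A_n(\ZZ))$ for all $n$.
\end{abstract}

\section{Introduction}

An associative algebra $A$ is filtered by the Lie ideals $L_1=A$, $L_{\ell+1}=[A,L_\ell]$, which form its lower central series. The quotients $B_\ell=L_\ell/L_{\ell+1}$ sort the noncommutativity of $A$ by the length of the commutators involved. For the free algebra $A_n$ over $\QQ$, Feigin and Shoikhet \cite{FS} showed that $B_\ell$, $\ell\ge2$, is built from tensor fields on the $n$-dimensional space. The theory was developed in \cite{DE}, \cite{AJ}, \cite{BJ}, and is surveyed in \cite{AE}.

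The study of $B_\ell(A_n)$ over $\ZZ$ and $\FF_p$ began in \cite{BEJKL}. There the odd torsion of $B_2$ was identified with De Rham cohomology of $\ZZ^n$, and the same answer was conjectured for the $2$-torsion. For $\ell>2$ a computer search produced scattered $2$- and $3$-torsion, for which no formula was proposed. The search suggested that the order of a torsion element divides its degree in each variable, and that torsion in $B_\ell$ has degree at least $\ell+3$. Krasilnikov \cite{Kr} disproved both conjectures for $n\ge5$. Later work on torsion, such as \cite{DK} and \cite{CFZ}, treats the ideals $AL_\ell$ or algebras with relations.

Here we explain the higher torsion for two and three generators. The idea is to replace the De Rham complex of $\ZZ[x_1,\dots,x_n]$ by that of a much larger polynomial ring, with one variable for each basis element of the free Lie ring. For example, $x$, $y$ and $[x,y]$ count as three independent variables. The closed form
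\[
x^{p-1}y^{p-1}[x,y]^{p-1}\,dx\wedge dy\wedge d[x,y]
\]
gives an element of order $p$ in $B_{p+3}(A_2(\ZZ))$, and no earlier quotient of $A_2(\ZZ)$ has $p$-torsion.

For $n\le3$ we prove the following. First, we give a closed formula for the multigraded Hilbert series of $B_\ell(A_n(\FF_p))$, for every $\ell\ge2$ and every $p$, including $2$ and $3$ (Theorem \ref{hilb}, with Section \ref{low} for $B_2(A_3)$ and $B_3(A_3)$). Second, we present the torsion of $B_\ell(A_n(\ZZ))$ as a quotient of De Rham cohomology. We compute its $p$-part in multidegree $\bm$ whenever $p^2\nmid\gcd(\bm)$ or $\ell\le p^2+2$, and we decide for which $\ell$ it is nonzero (Theorem \ref{tors}). These results account for every entry in the tables of \cite{BEJKL} for $A_2$ and $A_3$. They imply the two conjectures above for $n\le3$, and the conjecture that vector fields act trivially on the torsion. They also show that a pattern seen in the data breaks down: $B_\ell(A_2(\ZZ))$ does have $2$-torsion for even $\ell$, starting from $\ell=14$.

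For arbitrary $n$, we settle the remaining case $p=2$ of the conjecture on $B_2$ (Theorem \ref{b2}). Theorems \ref{hilb} and \ref{tors} also hold for arbitrary $n$ if $L_\ell$ is replaced by a slightly larger series $L'_\ell$. We do not determine $B_\ell(A_n)$ itself for $n\ge4$ and $\ell\ge3$. In the multidegrees excluded above we obtain the exact dimensions over $\FF_p$, but not the exact torsion group.

The proofs use the $X$-complex of Cuntz and Quillen \cite{CQ}, filtered by Kapranov's commutator filtration \cite{Kap}. The resulting spectral sequence is a version of those of Brylinski \cite{Br} and Kassel \cite{Kas}. Its second page is identified with De Rham cohomology by a gauge transformation, as in \cite{DSV}. The key step is to show that in characteristic $p$ its first differential is the Frobenius twist of the Koszul--Brylinski differential. This is in the spirit of Kaledin's noncommutative Cartier isomorphism \cite{Kal} and of \cite{PVV}, but our argument is elementary and does not use them. To pass to the lower central series we show that $L_\ell=L'_\ell$ for $n\le3$ and $\ell\ge4$. The corresponding fact for the ideals $AL_\ell$, in characteristic different from $2$ and $3$, is due to Pchelintsev \cite{Pc}; see also \cite{Da} for $n=2$.

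Section 2 sets up the spectral sequence, and Section 3 compares $L_\ell$ with $L'_\ell$. Section 4 treats finite fields and Section 5 the integers. Section 6 deals with $B_2(A_n)$ and $B_3(A_3)$. In Section 7 we return to the conjectures and data of \cite{BEJKL}, and Section 8 lists what remains open.

\section{Preliminaries}

\subsection{The commutator filtration}

Let $R$ be $\ZZ$, $\ZZ_{(p)}$, $\QQ$ or $\FF_p$. Let $V$ be the free $R$-module on $x_1,\dots,x_n$, and let $A=A_n(R)$ be its tensor algebra. We write $M[\bm]$ for the part of $M$ of multidegree $\bm=(m_1,\dots,m_n)$, and put $|\bm|=\sum m_j$. Over a field, $h(M)=\sum\dim M[\bm]\,t^{\bm}$. All complexes and filtrations below are finite in each multidegree.

The algebra $A$ is the enveloping algebra of the free Lie algebra $\cL$. Fix a multihomogeneous basis $\{e\}$ of $\cL$ defined over $\ZZ$ and containing the $x_j$. A Lie element of degree $s$ is given \emph{weight} $s-1$. Let $F^k\subset A$ be the span of the products of Lie elements of total weight at least $k$. Then $F^kF^{k'}\subset F^{k+k'}$ and $[F^k,F^{k'}]\subset F^{k+k'+1}$. By the Poincar\'e--Birkhoff--Witt theorem,
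\[
\gr A=P=\bigoplus_{w\ge0}P_w
\]
is the polynomial ring in the variables $e$, graded by weight. The commutator induces a Poisson bracket on $P$, which extends the bracket of $\cL$ and raises the weight by $1$. We put $\cO=P_0=R[x_1,\dots,x_n]$.

\begin{defn}
For $\ell\ge2$, let $L'_\ell=[A,F^{\ell-2}]$ and $B'_\ell=L'_\ell/L'_{\ell+1}$.
\end{defn}

Since $L_\ell\subset F^{\ell-1}$, we have $L_\ell\subset L'_\ell$, with equality for $\ell=2$.

\subsection{The $X$-complex}

Let $X_1=A\otimes V$. For $a,c\in A$ define $a\,Dc\in X_1$, bilinearly in $a$ and $c$, by
\[
a\,Dx_j=a\otimes x_j,\qquad a\,D1=0,\qquad a\,D(cc')=c'a\,Dc+ac\,Dc'.
\]
The module $X_1$ is universal for the last rule, so homomorphisms and derivations of free algebras act on it. The rule implies
\begin{equation}\label{Dbr}
a\,D[c,c']=[a,c]\,Dc'-[a,c']\,Dc.
\end{equation}
The maps $b(a\,Dc)=[a,c]$ and $\partial c=1\,Dc$ make $X=A\oplus X_1$ a $\ZZ/2$-graded complex. Let $K=\ker b\subset X_1$. The following is classical; compare \cite[Proposition 5.4]{LQ}.

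\begin{lem}\label{neck}
The module $K$ has a basis of elements $u^{m-1}Du$, one for each nonempty cyclic word $u^m$, where $u$ is not a power. Over $\FF_p$, the even and odd cohomology of $X[p\bm]$, $\bm\ne0$, both have dimension $\dim K[\bm]$.
\end{lem}

\begin{proof}
Identify $v\,Dx_j$ with the word $vx_j$. Then the rotations of $u^m$ span a direct summand of $X$. On it $b=1-\rho$ and $\partial=m(1+\rho+\dots+\rho^{s-1})$, where $\rho$ is the rotation and $s$ is the length of $u$. Both statements follow.
\end{proof}

Put $F^kX_1=F^k\otimes V$. By \eqref{Dbr} and the product rule,
\begin{equation}\label{Dfil}
F^k\,DF^{k'}\subset F^{k+k'}X_1.
\end{equation}
In particular $L'_{k+2}=b(F^kX_1)$. Filter $X$ by
\[
X^{\ge2k}=F^k\oplus F^kX_1,\qquad X^{\ge2k+1}=F^{k+1}\oplus F^kX_1.
\]
The differential raises this filtration by at least $1$, and $\gr X$ is the complex
\[
P_0\xrightarrow{\ \partial\ }P_0\otimes V\xrightarrow{\ b\ }P_1\xrightarrow{\ \partial\ }P_1\otimes V\xrightarrow{\ b\ }P_2\longrightarrow\cdots .
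\]
Its cohomology $E=\bigoplus E^N$ is the second page of a spectral sequence converging to $H(X)$. The differential $d_r$ raises $N$ by $r$, and vanishes for even $r$.

Call a class in $E^N$ \emph{permanent} if it is represented by the leading term of a cycle in $X^{\ge N}$. Let $Y^N\subset E^N$ be the group of permanent classes. Give $K$ the filtration induced from $X_1$. Then
\begin{equation}\label{Bprime}
B'_{k+2}=(P_k\otimes V)/\gr^kK,\qquad \gr^kK/\partial P_k=Y^{2k+1}.
\end{equation}

\begin{lem}\label{Y3}
We have $Y^3=0$.
\end{lem}

\begin{proof}
Fix $\bm\ne0$, and let $g=\gcd(\bm)$. Choose a word $u_0$ of multidegree $\bm/g$, and put $z_0=u_0^{g-1}Du_0$. We claim that
\[
K[\bm]\subset Rz_0+\partial F^1+F^2X_1.
\]
By Lemma \ref{neck} we may work over $\ZZ$ and consider a basis element $u^{m-1}Du$. Let $v=u_0^{g/m}$. Then $u-v\in F^1$, so $u^m-v^m\equiv m\,v^{m-1}(u-v)$ modulo $F^2$. Apply $\partial$, and divide by $m$ in the free abelian group $X_1/F^2X_1$. Since $v^{m-1}Dv=(g/m)z_0$, the claim follows.

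The image of $z_0$ in $P_0\otimes V$ has the coprime coefficients $m_j/g$. So $K\cap F^1X_1\subset\partial F^1+F^2X_1$.
\end{proof}

\subsection{De Rham cohomology of the free Lie ring}

Let $\Omega=P\otimes\wedge\cL$ be the De Rham complex of $P$ over $R$, with differential $d$. Write $\Omega^a_w$ for the $a$-forms of weight $w$, where $de$ has the same weight and multidegree as $e$. Write $H^a_w$ for the cohomology.

The complex $\Omega$ is a direct sum over the monomials $\prod e^{c_e}$. If a monomial has $s\ge1$ distinct factors, its summand is the exterior algebra on the $s$ forms $de/e$, and $d$ is multiplication by $\sum c_e\,de/e$. Over $\ZZ$ this summand contributes
\begin{equation}\label{dR}
\bigl(\ZZ/\gcd\nolimits_e(c_e)\bigr)^{\binom{s-1}{a-1}}
\end{equation}
to $H^a$. The group $H^1$ is spanned by the forms $u^{m-1}du$, where $u$ is a monomial.

Let $\iota$ be the contraction with the Poisson bracket,
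\[
\iota(f\,df_1\cdots df_a)=\sum_{i<j}(-1)^{i+j-1}f\{f_i,f_j\}\,df_1\cdots\widehat{df_i}\cdots\widehat{df_j}\cdots df_a,
\]
and let $\delta=\iota d-d\iota$. Then $\delta$ maps $\Omega^a_w$ to $\Omega^{a-1}_{w+1}$. It anticommutes with $d$ and commutes with $\iota$, and $(\Omega,\delta)$ is the Chevalley--Eilenberg complex of $\cL$ with coefficients in $P$ (see \cite{Ko}, \cite{Br}). In low degrees,
\[
\delta(f\,df_1)=\{f,f_1\},\qquad \delta(f\,df_1df_2)=\{f,f_1\}df_2-\{f,f_2\}df_1-f\,d\{f_1,f_2\}.
\]
The operator $\iota^{(j)}=\iota^j/j!$ is defined over $\ZZ$, since it is a sum over unordered sets of $j$ disjoint pairs. Let $\exp\iota=\sum\iota^{(j)}$. From $[\iota,\delta]=0$ we get
\begin{equation}\label{gauge}
\iota d\iota=\iota^{(2)}d+d\iota^{(2)},\qquad (\exp\iota)\,d=(d+\delta)\exp\iota .
\end{equation}
These identities hold over $\QQ$, hence over $\ZZ$, hence over any $R$.

By \eqref{Dfil}, the symbol $f\,Df'\in P\otimes V$ is defined for $f,f'\in P$. Define $\pi:\Omega\to\gr X$ by $\pi(f)=f$, $\pi(f\,df')=f\,Df'$ and $\pi(\Omega^{\ge2})=0$.

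\begin{prop}\label{E2}
(i) The map $\pi$ induces an isomorphism from the homology of $(\Omega,\delta)$ to the homology of $b:P\otimes V\to P$. In particular, $\delta$ is exact in degrees $\ge2$.

(ii) The map $\pi\exp\iota$ induces isomorphisms $\bigoplus_{2w+a=N}H^a_w\cong E^N$.
\end{prop}

\begin{proof}
By \eqref{Dbr}, $\pi$ intertwines $\delta$ with $b$. It clearly intertwines $d$ with $\partial$.

The free resolution $A\otimes V\to A$ of the trivial $A$-module is a subcomplex of the Chevalley--Eilenberg resolution. So the inclusion of $P\otimes V\to P$ into $(\Omega,\delta)$ is a quasi-isomorphism. Since $\pi$ is a left inverse of this inclusion, we get (i).

Thus $\ker\pi$ is acyclic for $\delta$. Filtering by $w+a$, we see that it is acyclic for $d+\delta$. Now (ii) follows from \eqref{gauge}.
\end{proof}

\section{The Structure of $L_\ell(A_2)$ and $L_\ell(A_3)$}

\begin{thm}\label{comp}
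Over any of the rings $R$, we have $L_\ell=L'_\ell$ if $n=2$ and $\ell\ge2$, or if $n=3$ and $\ell\ge4$.
\end{thm}

\begin{proof}
Let $W_k\subset F^kX_1$ be the span of $L_{k+1}\,DA$, so that $bW_k=L_{k+2}$ and $W_{k+1}\subset W_k$. Let $\bar L_{k+1}\subset P_k$ and $\bar W_k\subset P_k\otimes V$ be the images of $L_{k+1}$ and $W_k$. Then $\bar W_k$ is spanned by $\bar L_{k+1}\,D\cO$, and $\bar L_{k+2}=b\bar W_k$.

It suffices to show that $\bar W_k=P_k\otimes V$ for all $k\ge0$ if $n=2$, and for all $k\ge2$ if $n=3$. Indeed, descending induction on $k$ in each multidegree then gives $W_k=F^kX_1$. The case $k=0$ is clear for every $n$, so the theorem follows from the next two lemmas. Their proofs use Poisson versions of commutator identities of the kind found in \cite{BJ}, \cite{Kr}, \cite{Pc}.
\end{proof}

\begin{lem}\label{step}
Suppose that $k\ge1$ and $\bar W_{k-1}=P_{k-1}\otimes V$.

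(i) For $f\in P_{k-1}$, the element $f\{u,v\}Dv'$ is alternating in $u,v,v'\in\cO$ modulo $\bar W_k$.

(ii) If $n=2$, or if $n=3$ and $k\ge2$, then $\bar W_k=P_k\otimes V$.
\end{lem}

\begin{proof}
We work modulo $\bar W_k$. By hypothesis $\{P_{k-1},\cO\}\subset\bar L_{k+1}$, so
\begin{equation}\label{rel}
\{f,u\}\,Dv\equiv0\qquad(f\in P_{k-1},\ u,v\in\cO).
\end{equation}
Now (i) follows from the identity
\[
\{f,u\}D(vv')=\{fv,u\}Dv'+\{fv',u\}Dv+f\{u,v\}Dv'+f\{u,v'\}Dv.
\]

For (ii), note that \eqref{rel} gives $f\{c,x_j\}Dx_s\equiv-c\{f,x_j\}Dx_s$ for all $f,c\in P$ of total weight $k-1$. Let $c$ be a left-normed bracket of generators with first two letters $x_i,x_j$. Applying this rule repeatedly, we get
\begin{equation}\label{move}
fc\,Dx_s\equiv f'\{x_i,x_j\}Dx_s\quad\text{for some }f'\in P_{k-1}.
\end{equation}
By (i), this vanishes unless $i,j,s$ are distinct. Since the elements $fc\,Dx_s$ span $P_k\otimes V$, this settles $n=2$.

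Let $n=3$ and $k\ge2$, and consider $f'\{x_i,x_j\}Dx_s$ with $i,j,s$ distinct. As $f'$ has positive weight, we may assume that it is divisible by a left-normed bracket $c'$ of length at least $2$. By (i) we may permute $i,j,s$ so that $x_s$ is the first letter of $c'$. Applying \eqref{move} to $c'$ now gives $0$.
\end{proof}

\begin{lem}
If $n=3$, then $\bar W_2=P_2\otimes V$.
\end{lem}

\begin{proof}
Let $f,u,u',v,v'\in\cO$. Apply $b$ to Lemma \ref{step}(i) with $k=1$. We find that $\{f\{v,u'\},u\}\equiv-\{f\{v,u\},u'\}$ modulo $\bar L_3$. Put $\phi(f)=\{\{f,u'\},u\}\in\bar L_3$. Then, modulo $\bar L_3$,
\[
0\equiv\phi(fv)=v\phi(f)+\{f,u'\}\{v,u\}+\{f\{v,u'\},u\}\equiv v\phi(f)-f\{\{v,u\},u'\}.
\]
Since $v\phi(f)Dv'+v'\phi(f)Dv=\phi(f)D(vv')$ lies in $\bar W_2$, the element
\[
\gamma=f\{\{v,u\},u'\}\,Dv'
\]
is alternating in $u,v,v'$ modulo $\bar W_2$.

Suppose that $u,u',v,v'$ are generators. Then $\gamma\equiv0$ unless $u,v,v'$ are distinct, and in that case we may permute them so that $v'=u'$. The Jacobi identity writes $\{\{v,u\},u'\}$ as a sum of two terms with $u'$ in the inner bracket. Hence $\gamma\equiv0$ again. So $f\,c\,Dx_s\in\bar W_2$ for every Lie element $c$ of degree $3$.

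Exchanging $v$ and $v'$, we deduce that $\gamma\equiv0$ for any $v\in\cO$, provided that $u,u',v'$ are generators. Take $v=u''u'$, with $u''$ a generator, and expand. This gives $f\{u'',u'\}\{u',u\}Dv'\equiv0$. Any two brackets $\{x_i,x_j\}$ in three generators have a letter in common, so we are done.
\end{proof}

\section{The Structure of $B_\ell(A_n(\FF_p))$}

\subsection{The statement}

Let $\omega_a(q,t)=\sum_wq^wh(\Omega^a_w)$. Explicitly,
\[
\sum_{a\ge0}\omega_a\,y^a=\prod_e\frac{1+y\,q^{|\deg e|-1}t^{\deg e}}{1-q^{|\deg e|-1}t^{\deg e}},
\]
where the number of basis elements $e$ of each multidegree is given by Witt's formula. Put $\sigma=t_1+\dots+t_n$, and define
\begin{align*}
\kappa_a(q,t)&=\sum_{j\ge0}(-1)^j(1+q+\dots+q^j)\,\omega_{a+1+j}(q,t),\\
T_p(q,t)&=\sum_{i\ge1}q^i\,\kappa_{2i}(q^p,t^p),\\
\Delta_p(q,t)&=\sum_{r\ge0}\bigl(1-q^{(p-1)p^r}\bigr)\,T_p\bigl(q^{p^r},t^{p^r}\bigr).
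\end{align*}

\begin{thm}\label{hilb}
For every $n$ and every prime $p$,
\[
\sum_{\ell\ge2}q^{\ell-2}\,h\bigl(B'_\ell(A_n(\FF_p))\bigr)=\frac{1-(1-\sigma)\,\omega_0}{1-q}+\Delta_p(q,t).
\]
Over $\QQ$ the same formula holds without the term $\Delta_p$. In particular, the coefficient of $q^{\ell-2}$ on the right is the Hilbert series of $B_\ell(A_n(\FF_p))$ if $n=2$ and $\ell\ge2$, or if $n=3$ and $\ell\ge4$.
\end{thm}

The last sentence follows from Theorem \ref{comp}. The proof of the formula occupies the rest of this section, in which $R=\FF_p$ unless stated otherwise.

\subsection{The first differential}

The Cartier isomorphism $f\mapsto f^p$, $df\mapsto f^{p-1}df$ identifies $\Omega$ with its own cohomology \cite[Theorem 7.2]{Katz}. Combining it with Proposition \ref{E2}, \emph{we identify $E$ with $\Omega$}. Then $\Omega^a_w[\bm]$ lies in $E^{2pw+a}[p\bm]$. We will use two properties of this identification.

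\emph{Substitutions.} Let $f_j\in P_{w_j}$, $1\le j\le s$, be multihomogeneous, and choose multihomogeneous lifts $\tilde f_j\in F^{w_j}$. By \eqref{Dfil}, the homomorphism $A_s\to A_n$, $x_j\mapsto\tilde f_j$, sends $X^{\ge N}[p,\dots,p]$ into $X^{\ge N+2p\sum w_j}$. This holds over any $R$, and gives a map of spectral sequences. On $E=\Omega$ it is the substitution $x_j\mapsto f_j$ into multilinear forms, because $\pi$, $\iota$ and the Cartier map are natural. Permuting the variables and setting $x_j=1$ are special cases.

\emph{The Bockstein map.} The integral lift of $\gr X$ defines a Bockstein map on $E$. It equals $d$, as one sees by differentiating $f^p\prod f_j^{p-1}df_j$. If all differentials before $d_r$ vanish, then $d$ anticommutes with $d_r$. Indeed, a class in $E^N$ then has an integral lift $c$ with $(b+\partial)c=c''+pc'$, where $c'\in X^{\ge N+1}$ and $c''\in X^{\ge N+r}$. It remains to note that $(b+\partial)c'=-(b+\partial)c''/p$.

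\begin{prop}\label{first}
We have $d_r=0$ for $2\le r<2p-1$, and $d_{2p-1}=\alpha\delta$ for some $\alpha\in\FF_p^\times$.
\end{prop}

\begin{proof}
Let $r$ be odd, $3\le r\le2p-1$, and suppose that the earlier differentials vanish for all $n$. Then $d_r$ is an operator on $\Omega$. By substitution, it is determined by its values on the multilinear forms
\[
\eta_a=x_0\,\theta_a,\qquad\text{where }\theta_a=dx_1\cdots dx_a.
\]

\emph{Step 1: the shape of $d_r$.} Call a multilinear form \emph{proper} if it vanishes whenever one of its variables is set to $1$. This means that none of its monomials has an undifferentiated factor $x_j$. Consider a proper monomial $i$-form of weight $w$ in $s$ variables. It has $s-w$ factors, of which at most $w$ are undifferentiated. So $s-2w\le i\le s-w$.

The form $d_r\theta_a$ is proper in $a$ variables, and $d_r\eta_a-x_0\,d_r\theta_a$ is proper in $a+1$ variables. The monomials of both satisfy $2pw+i=a+r$. If $w=0$ this gives $r\le1$, which is excluded. If $w\ge1$ it gives $r\ge2(p-1)w$. As $r$ is odd and at most $2p-1$, we must have $w=1$, $r=2p-1$ and $i=a-1$. This proves the first claim.

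Let $r=2p-1$. Each monomial of $d_r\theta_a$ is a product of one factor $d\{x_i,x_j\}$ and factors $dx_s$. By skew-symmetry in $x_1,\dots,x_a$, we get $d_r\theta_a=\lambda_a\,d\iota\theta_a$ for a scalar $\lambda_a$.

Each monomial of $d_r\eta_a-x_0\,d_r\theta_a$ is a product of one factor $\{x_i,x_j\}$ and factors $dx_s$, and there are two types, according to whether $x_0$ is in the bracket. By skew-symmetry this form is a combination of $\iota d\eta_a$ and $dx_0\wedge\iota\theta_a$. Since $d\iota\eta_a=dx_0\wedge\iota\theta_a+x_0\,d\iota\theta_a$, we may write
\[
d_r\eta_a=\alpha_a\,\iota d\eta_a+\lambda_a\,d\iota\eta_a+\epsilon_a\,dx_0\wedge\iota\theta_a .
\]
For $a\ge1$, the relation $d\,d_r\eta_a=-d_r\,d\eta_a$ becomes
\[
(\alpha_a+\lambda_{a+1})\,d\iota d\eta_a=\epsilon_a\,dx_0\wedge d\iota\theta_a.
\]
The factor $d\{x_0,x_1\}$ occurs only on the left, so $\lambda_{a+1}=-\alpha_a$. Then the term with $\epsilon_a$ vanishes. Thus
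\begin{equation}\label{shape}
d_{2p-1}=\alpha_a\,\iota d-\alpha_{a-1}\,d\iota\quad\text{on }\Omega^a,
\end{equation}
where the second term is absent for $a\le1$ and both are absent for $a=0$.

\emph{Step 2: $\alpha_1$ and $\alpha_2$ are nonzero.} The space $E[p,p]=\Omega[1,1]$ has a basis of six elements, in degrees $N=0,1,1,2,2p,2p+1$. If $\alpha_1=0$, the only possible differential there is $d_{2p+1}$, of rank at most $1$. Then $\dim H(X)[p,p]\ge4$, whereas this dimension is $2$ by Lemma \ref{neck}. So $\alpha_1\ne0$.

Suppose that $\alpha_2=0$. Then $d_{2p-1}\theta_3=0$. The only classes in $\Omega[1,1,1]$ of even degree $N>2p+2$ are the Lie elements of degree $3$ in $\Omega^0$. These lie in the image of $d_{2p-1}$, because $\alpha_1\ne0$. So $\theta_3\in E^3$ is permanent, contradicting Lemma \ref{Y3}.

\emph{Step 3: the $\alpha_a$ are equal.} Let $a\ge3$. By \eqref{shape} and \eqref{gauge},
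\[
0=d_{2p-1}^2\,\eta_a=(\alpha_{a-1}\alpha_a-2\alpha_{a-2}\alpha_a+\alpha_{a-2}\alpha_{a-1})\;d\iota^{(2)}d\eta_a .
\]
The form $d\iota^{(2)}d\eta_a$ contains $\{x_0,x_1\}\,d\{x_2,x_3\}\,dx_4\cdots dx_a$ with coefficient $\pm1$, so the scalar factor is zero. By induction all $\alpha_a$ are nonzero, and
\[
\alpha_{a-2}^{-1}-2\alpha_{a-1}^{-1}+\alpha_a^{-1}=0.
\]
Thus the $\alpha_a^{-1}$ form an infinite arithmetic progression in $\FF_p$ which avoids $0$. Such a progression is constant.
\end{proof}

\subsection{The permanent classes}

The remaining differentials need not be computed, since the permanent classes can be described recursively. We regard $\gr K\subset P\otimes V$ as a subspace of $\Omega^1$.

\begin{prop}\label{perm}
The space of odd permanent classes in $E=\Omega$ is $\gr K\oplus\bigoplus_{i\ge1}\delta\Omega^{2i}$.
\end{prop}

\begin{proof}
By Propositions \ref{first} and \ref{E2}(i), the page $E_{2p}$ has even part $\operatorname{coker}b$ and odd part $\ker b$, where $b:P\otimes V\to P$. Every class $f\in\Omega^0$ is permanent, since $\partial(\tilde f^p)=0$ for any lift $\tilde f$. So no later differential hits an odd class. By Lemma \ref{neck}, the odd permanent classes in $E_{2p}[p\bm]$ therefore form a space of dimension $\dim K[\bm]$. It suffices to show that the classes in $\gr K$ are permanent.

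Let $z=\sum_ja_jDx_j\in K\cap F^kX_1$ be multihomogeneous. Put $u_j=a_jx_j$ and $v_j=x_ja_j$. Then $u_j,v_j\in F^k$, $u_j-v_j\in F^{k+1}$ and $\sum u_j=\sum v_j$. The element
\[
z'=\sum_ju_j^{p-1}a_j\,Dx_j\in F^{pk}X_1
\]
represents the class in $E$ which corresponds to the leading term of $z$. We have $bz'=\sum_j(u_j^p-v_j^p)$.

By Jacobson's formula \cite[Chapter V, \S7]{J}, $(\sum u_j)^p-\sum u_j^p=J(u_1,\dots,u_n)$ for a Lie polynomial $J$ of degree $p$. So $bz'=J(v)-J(u)$. This is a sum of $p$-fold commutators with all entries in $F^k$ and one entry in $F^{k+1}$. By \eqref{Dfil} it equals $bz''$ for some $z''\in F^{pk+1}X_1$. Then $z'-z''$ is a cycle with the required leading term.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{hilb}}

Let $\zeta_a=\sum_{j\ge0}(-1)^j\omega_{a+j}$. Directly from the definitions,
\[
\zeta_0=1,\qquad\omega_a=\zeta_a+\zeta_{a+1},\qquad\zeta_{a+1}=\kappa_a+q\kappa_{a+1}.
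\]
By Proposition \ref{E2}(i), the Hilbert series of $\delta\Omega^{a+1}$ for $a\ge1$, with $q$ counting the weight, is
\[
q\omega_{a+1}-q^2\omega_{a+2}+\dots=q(\kappa_a+\kappa_{a+1}).
\]
The same proposition gives
\begin{equation}\label{kappa0}
(1-q)\kappa_0=\sum_{a\ge0}(-q)^a\omega_a-1=(1-q\sigma)\omega_0-1.
\end{equation}

Work over $\QQ$ or $\FF_p$. Let $G$, $S$, $S'$, $E_{ev}$, $E_{odd}$, $Y_{odd}$ be the series $\sum q^kh(M_k)$, where $M_k$ is respectively $\gr^kK$, $\partial P_k$, $b(P_k\otimes V)$, $E^{2k}$, $E^{2k+1}$, $Y^{2k+1}$. From the complex $\gr X$ we read off
\[
\omega_0=S+qS'+E_{ev},\qquad\sigma\omega_0=S+S'+E_{odd}.
\]
Eliminating $S'$, and using \eqref{Bprime} and \eqref{kappa0}, we get
\[
G=S+Y_{odd}=\kappa_0-\frac{E_{ev}-1-qE_{odd}}{1-q}+Y_{odd}.
\]
Over $\QQ$ we have $E_{ev}=1$ and $E_{odd}=0$, so $G=\kappa_0$.

Over $\FF_p$, write $f^*(q,t)=f(q^p,t^p)$. Then $E_{ev}=\sum q^i\omega_{2i}^*$ and $E_{odd}=\sum q^i\omega_{2i+1}^*$, so
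\[
\frac{E_{ev}-1-qE_{odd}}{1-q}=\sum_{i\ge0}q^i\zeta^*_{2i+1}=\sum_{i\ge0}q^i(\kappa^*_{2i}+q^p\kappa^*_{2i+1}).
\]
Proposition \ref{perm} gives $Y_{odd}=G^*+\sum_{i\ge0}q^{i+p}(\kappa^*_{2i+1}+\kappa^*_{2i+2})$. Therefore
\[
\kappa_0-G=(\kappa_0-G)^*+(1-q^{p-1})T_p.
\]
Iterating, we get $\kappa_0-G=\Delta_p$. By \eqref{Bprime}, the series to be computed is $\sigma\omega_0-G$, and \eqref{kappa0} puts it in the stated form. \qed

\section{Torsion in $B_\ell(A_n(\ZZ))$}

In this section $H^a_w$ denotes integral cohomology, which is given by \eqref{dR}. For $n\ge2$, let $\nu_a$ be the sum of the $a$ smallest weights of the basis elements of $\cL$. For $n=2$ these weights are $0,0,1,2,2,3,3,3,\dots$, so $\nu_3=1$, $\nu_5=5$ and $\nu_7=11$.

\begin{thm}\label{tors}
Let $n=2$ and $\ell\ge2$, or $n=3$ and $\ell\ge4$.

(i) The torsion of $B_\ell(A_n(\ZZ))$ is a multigraded quotient of $\bigoplus_{i\ge1}H^{2i+1}_{\ell-2-i}$. Every derivation of $A_n(\ZZ)$ acts on it by zero.

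(ii) Suppose that $p^2\nmid\gcd(\bm)$ or $\ell\le p^2+2$. Then the $p$-primary torsion of $B_\ell(A_n(\ZZ))[\bm]$ is $(\ZZ/p)^c$, where $c$ is the coefficient of $q^{\ell-2}t^{\bm}$ in $T_p$.

(iii) The group $B_\ell(A_n(\ZZ))$ has $p$-torsion if and only if $\ell=pw+i+2$ for some $i\ge1$ and $w\ge\nu_{2i+1}$.

For all $n\ge2$ and $\ell\ge2$ the same statements hold for $B'_\ell$, with (ii) restricted to the case $p^2\nmid\gcd(\bm)$.
\end{thm}

\begin{proof}
By Theorem \ref{comp} it suffices to consider $B'_\ell$. Put $k=\ell-2$.

(i) By \eqref{Bprime}, the map $b:B'_\ell\to P_{k+1}$ has kernel $E^{2k+1}/Y^{2k+1}$. This kernel is finite in each multidegree, and $P_{k+1}$ is torsion-free. So the kernel is the torsion subgroup.

By Proposition \ref{E2}, $E^{2k+1}=\bigoplus_{i\ge0}H^{2i+1}_{k-i}$. The summand $H^1_k$ is permanent, since $u^{m-1}du$ lifts to the cycle $\tilde u^{m-1}D\tilde u$. This proves the first claim.

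A derivation of $A$ preserves each $F^j$, and induces a derivation of the Poisson algebra $P$. Its Lie derivative on $\Omega$ commutes with $\iota$ and $\pi$. By Cartan's formula it acts by zero on $H(\Omega)$, and hence on $E$.

(ii) We work over $\ZZ_{(p)}$. If $p\nmid\gcd(\bm)$ there is nothing to prove, so let $\bm=p\bm'$. We will use only the following consequence of the hypothesis.
\begin{itemize}
\item[$(*)$] A monomial of multidegree $\bm'$ and weight $w$, with $pw\le k-1$ and with at least three distinct factors, is not a $p$-th power. If $n\le3$ and $k\ge2$, we require this only for $w>0$.
\end{itemize}
The exception for $w=0$ is harmless. In that case the argument below involves weight zero only through forms of degree at least $4$, and there are none.

Let $Z^a_w$ be the space of closed forms in $\Omega^a_w[\bm']$ over $\FF_p$. By $(*)$, for $a\ge3$ and $pw\le k-1$ all these forms are exact, and $\dim Z^a_w$ is the coefficient of $q^wt^{\bm'}$ in $\zeta_a$. Moreover, reduction modulo $p$ followed by the Cartier identification gives an isomorphism $H^a_{pw}[\bm]\cong Z^a_w$. This is seen monomial by monomial: in a summand of $\Omega$ with differential $p\mu\wedge$, where $\mu\not\equiv0$ modulo $p$, the cohomology consists of the multiples of $\mu$ modulo $p$. Hence
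\[
E^{2k+1}[\bm]=H^1_k[\bm]\oplus\bigoplus_{i\ge1,\ pw+i=k}Z^{2i+1}_w .
\]

We claim that, for $a\ge3$ and $w$ in this range,
\begin{equation}\label{ddbar}
Z^a_w\cap\ker\delta=\delta d\,\Omega^a_{w-1}[\bm']=\delta Z^{a+1}_{w-1}.
\end{equation}
Use induction on $w$. Let $\theta$ belong to the left side, and write $\theta=\delta\eta$ by Proposition \ref{E2}(i). Then $d\eta$ is closed, is killed by $\delta$, and has weight $w-1$. So $d\eta=\delta d\eta'$ for some $\eta'$. The form $\eta+\delta\eta'$ is closed, hence exact, and $\theta=\delta(\eta+\delta\eta')$. This proves \eqref{ddbar}.

The reduction of a permanent class is permanent, so it is killed by $\delta$ by Proposition \ref{first}.

Conversely, we show that the classes in \eqref{ddbar} are permanent over $\ZZ_{(p)}$. In multidegree $(p,\dots,p)$ the integral group $E$ is killed by $p$, so it embeds in the group $E$ over $\FF_p$. Hence Proposition \ref{first} computes the integral differentials up to $d_{2p-1}$ in this multidegree. In particular, $\delta\theta_{a+1}$ is the reduction of an integral class in $H^a_p$ which lies in the image of $d_{2p-1}$, and so is permanent. The space $\delta d\,\Omega^a$ is spanned by substitutions into $\delta\theta_{a+1}$, and substitutions preserve permanent classes.

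Thus the $p$-primary torsion is $\bigoplus Z^{2i+1}_w/\delta Z^{2i+2}_{w-1}$. By \eqref{ddbar}, the dimension of a summand is the coefficient of $q^wt^{\bm'}$ in
\[
\zeta_{2i+1}-q\zeta_{2i+2}+q^2\zeta_{2i+3}-\dots=\kappa_{2i}.
\]

(iii) By (i) and \eqref{dR}, $p$-torsion requires the $p$-th power of a monomial with at least $2i+1$ distinct factors to have weight $\ell-2-i$. This gives necessity.

For sufficiency, put $a=2i+1$. Choose distinct basis elements $e_1,\dots,e_a$ of total weight $w$, listed in order of nondecreasing degree. This is possible since $w\ge\nu_a$ and $\cL$ is nonzero in every degree. The class $\prod e_j^{p-1}de_j\in H^a_{pw}$ is killed by $p$, and reduces to $\theta=de_1\cdots de_a$. Modulo $de_{a-1}$ and $de_a$,
\[
\delta\theta\equiv\pm\,d[e_{a-1},e_a]\,de_1\cdots de_{a-2}.
\]
Independent elements of a free Lie algebra over a field do not commute, and $[e_{a-1},e_a]$ has larger degree than every $e_j$. So $\delta\theta\ne0$ over $\FF_p$. Hence the class is not permanent, and it gives an element of order $p$.
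\end{proof}

\begin{rem}
Theorem \ref{hilb} gives exact integral information in every multidegree. The group $A/L_2$ is free, and $A/L_\ell$ commutes with reduction modulo $p$. So in the range of Theorem \ref{comp}, the number of cyclic summands of $p$-power order in $(A/L_\ell)[\bm]$ is the coefficient of $q^{\ell-3}t^{\bm}$ in $\Delta_p/(1-q)$.
\end{rem}

\section{The Structure of $B_2(A_n)$ and $B_3(A_3)$}\label{low}

Let $R=\ZZ$ and $n\ge2$. Fix $\bm$ with all $m_j>0$; the other multidegrees reduce to smaller $n$. Put $g=\gcd(\bm)$. The part of multidegree $\bm$ of the De Rham complex $\Omega(\ZZ^n)$ of $\cO$ is the exterior algebra $\Lambda$ on $y_j=dx_j/x_j$. Its differential is multiplication by $\mu=\sum m_jy_j$.

\begin{thm}\label{b2}
We have
\[
B_2(A_n(\ZZ))[\bm]\cong\Bigl(\Omega^1(\ZZ^n)/\Omega^1_{cl}(\ZZ^n)\oplus\bigoplus_{i\ge1}\Omega^{2i+1}(\ZZ^n)/\Omega^{2i+1}_{ex}(\ZZ^n)\Bigr)[\bm].
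\]
Its torsion is $\bigoplus_{i\ge1}H^{2i+1}(\Omega(\ZZ^n))[\bm]\cong(\ZZ/g)^{2^{n-2}-1}$. So $\dim B_2(A_n(\FF_p))[\bm]$ is $2^{n-1}-1$ if $p\mid g$, and $2^{n-2}$ otherwise.
\end{thm}

This is Conjectures 4.6 and 4.7 of \cite{BEJKL}, with the free summand of $1$-forms included. They were proved there after inverting $2$.

\begin{proof}
We use three known facts. The rank of $B_2[\bm]$ is $2^{n-2}$ \cite{FS}. Its torsion is a quotient of the group named in the theorem \cite[Theorem 4.8]{BEJKL}. Finally, $B_2$ commutes with reduction modulo $p$ \cite[Corollary 2.13]{BEJKL}. The right side also has rank $2^{n-2}$, so it suffices to construct a surjection from $B_2[\bm]=(X_1/(W_1+K))[\bm]$ onto it.

For a word $u=x_{j_1}\cdots x_{j_s}$, put
\[
\mu_u=y_{j_1}+\dots+y_{j_s},\qquad\varepsilon(u)=\prod_{a<a',\ j_a>j_{a'}}(1+y_{j_a}y_{j_{a'}}).
\]
Replacing a subword $v'v$ by $vv'$ multiplies $\varepsilon$ by $1+\mu_v\mu_{v'}$. This is clear for letters, and follows for words by multiplying over pairs of letters. In particular, on words of multidegree $\bm$ the function $\varepsilon$ is invariant under rotation modulo $\mu$. Define
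\[
\tau:X_1[\bm]\to\Lambda^{odd}/\mu\Lambda^{ev},\qquad\tau(v\,Dx_j)=\varepsilon(vx_j)\,y_j.
\]
Then $\tau(v\,Du)=\varepsilon(vu)\mu_u$ for all words $u,v$.

The map $\tau$ kills $W_1$, since $\tau([v,v']Du)$ is a multiple of $\mu_v\mu_{v'}\mu_u=\mu_v\mu_{v'}\mu$. It is surjective, since it sends $v[x_{j_1},x_{j_2}]\cdots[x_{j_{2i-1}},x_{j_{2i}}]Dx_{j_{2i+1}}$ to $y_{j_1}\cdots y_{j_{2i+1}}$ plus terms of higher degree.

Now consider $\tau(u^{m-1}Du)=\varepsilon(u^m)\mu_u$. Exchanging two adjacent letters of $u$ multiplies $\varepsilon(u^m)$ by a factor $(1+y_iy_j)^m=1+my_iy_j$. Since $m\mu_u=\mu$, this does not change the value of $\tau$. So we may replace $u$ by $u_0^{g/m}$, in the notation of Lemma \ref{Y3}. We conclude that $\tau(K[\bm])$ is generated by $\tau(z_0)$.

The element $\tau(z_0)$ is killed by $g$. Its component of degree $1$ is $\mu/g$, which has order $g$ in $\Lambda^1/\ZZ\mu$. So the quotient of $\Lambda^{odd}/\mu\Lambda^{ev}$ by $\tau(z_0)$ is an extension of the free group $\Lambda^1/\ZZ(\mu/g)$ by $\bigoplus_{i\ge1}\Lambda^{2i+1}/\mu\Lambda^{2i}$. This is the group in the theorem.
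\end{proof}

\begin{prop}\label{b3}
The torsion of $B_3(A_3(\ZZ))[\bm]$ is $\ZZ/\gcd(3,g)$. For every $p$, the space $B_3(A_3(\FF_p))$ has the same Hilbert series as $B_3(A_3(\QQ))$, which is computed in \cite{AJ}.
\end{prop}

\begin{proof}
Since $L_4=L'_4$, the group $B_3$ is the kernel of $B'_3\to L'_3/L_3$. By the last proof, $\tau$ identifies $(L'_3/L_3)[\bm]$ with $\Lambda^3/\mu\Lambda^2=\ZZ/g$.

By Lemma \ref{Y3}, the torsion of $B'_3[\bm]$ is $E^3[\bm]=H^3_0[\bm]=\ZZ/g$; note that $H^1_1=0$. It is generated by
\[
f\,\bigl(\{x_1,x_2\}Dx_3-\{x_1,x_3\}Dx_2+\{x_2,x_3\}Dx_1\bigr),
\]
where $f\in\cO$ is a monomial. The image of this element under $\tau$ is $3y_1y_2y_3$. So the torsion of $B_3[\bm]$ is the kernel of multiplication by $3$ on $\ZZ/g$.

Over a field, $h(B_2)+h(B_3)=h(B'_2)+h(B'_3)$. By Theorem \ref{hilb}, this sum over $\FF_p$ exceeds the sum over $\QQ$ by $\prod_{j=1}^3t_j^p/(1-t_j^p)$. By Theorem \ref{b2}, $h(B_2)$ accounts for the whole difference.
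\end{proof}

\section{The conjectures and the experimental data}

\subsection{Conjectures and questions}

The first corollary proves Conjectures 5.2 and 5.3 of \cite{BEJKL} for $n\le3$, together with the conjecture on vector fields in Section 7 of that paper. By \cite{Kr}, it fails for $n\ge5$.

\begin{cor}
Let $n\le3$ and $\ell\ge2$. Every derivation of $A_n(\ZZ)$ acts by zero on the torsion of $B_\ell(A_n(\ZZ))$. The order of a nonzero torsion element of multidegree $\bm$ divides each $m_j$, and $\ell\le|\bm|-3$.
\end{cor}

\begin{proof}
The claim about derivations follows from Theorem \ref{tors}(i), since $B_3(A_3)\subset B'_3(A_3)$, except in the case of $B_2(A_3)$. There the torsion is $L'_3/L_3$. By Lemma \ref{step}(i) it is an equivariant quotient of $\Omega^3(\ZZ^3)/\Omega^3_{ex}(\ZZ^3)$, via $f\,du\,dv\,dv'\mapsto\{f\{u,v\},v'\}$. So Cartan's formula applies again.

The derivation which fixes $x_j$ and kills the other generators acts by $m_j$. This gives the claim about orders.

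For $B_2(A_3)$, torsion requires $|\bm|\ge6$ by Theorem \ref{b2}. In the other cases it comes from a monomial of weight $\ell-2-i$, $i\ge1$, with at least $2i+1$ distinct factors, each with exponent at least $2$. The total number of its factors is $|\bm|-(\ell-2-i)$, so $|\bm|-\ell\ge3i\ge3$.
\end{proof}

Question 1 of \cite{BEJKL} asks whether $p$-torsion occurs for arbitrarily large $p$, with $\ell$ and $n$ either fixed or varying. Question 2 asks whether $2$-torsion in $B_\ell(A_2(\ZZ))$ occurs only for odd $\ell$. Theorem \ref{tors}(iii) gives the following answers. For the first part, note that $A_2$ is a retract of $A_n$.

\begin{cor}
(i) For every prime $p$ and every $n\ge2$, the group $B_{p+3}(A_n(\ZZ))$ has $p$-torsion. If $n\le3$ and $\ell\ge4$, then $B_\ell(A_n(\ZZ))$ has no $p$-torsion for $p>\ell-3$.

(ii) The group $B_\ell(A_2(\ZZ))$ has $2$-torsion if and only if $\ell$ is odd and at least $5$, or $\ell$ is even and at least $14$.
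\end{cor}

The first even example is a $\ZZ/2$ in $B_{14}(A_2(\ZZ))[10,10]$. It comes from the five variables $x$, $y$, $[x,y]$, $[x,[x,y]]$, $[y,[x,y]]$. Its degree is $20$, while the search in \cite{BEJKL} stopped at degree $12$.

\subsection{Experimental data}

In the multidegrees $\bm=p\bm'$ tabulated in \cite{BEJKL} for $A_2$ and $A_3$, condition $(*)$ holds and only $\kappa_2$ contributes to $T_p$. A term $c\,q^wt^{\bm'}$ of $\kappa_2$ gives $(\ZZ/p)^c$ in $B'_{pw+3}[p\bm']$. Counting monomials, we get the following table. The constant terms for $n=3$ belong to $B_2$ and $B_3$, as described in Section \ref{low}.
\[
\begin{array}{|c|c|l|}\hline
\bm'&\text{coefficient of }t^{\bm'}\text{ in }\kappa_2&2\text{-torsion in multidegree }2\bm'\\ \hline\hline
(2,2)&q&B_5:\ \ZZ/2\\ \hline
(3,2)&q+q^2&B_5:\ \ZZ/2,\quad B_7:\ \ZZ/2\\ \hline
(3,3)&q+3q^2+3q^3&B_5:\ \ZZ/2,\quad B_7:\ (\ZZ/2)^3,\quad B_9:\ (\ZZ/2)^3\\ \hline
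(4,2)&q+q^2+2q^3&B_5:\ \ZZ/2,\quad B_7:\ \ZZ/2,\quad B_9:\ (\ZZ/2)^2\\ \hline
(1,1,1)&1&B_2:\ \ZZ/2\\ \hline
(2,1,1)&1+2q&B_2:\ \ZZ/2,\quad B_5:\ (\ZZ/2)^2\\ \hline
(2,2,1)&1+5q+5q^2&B_2:\ \ZZ/2,\quad B_5:\ (\ZZ/2)^5,\quad B_7:\ (\ZZ/2)^5\\ \hline
\end{array}
\]
For $p=3$, the first row gives $\ZZ/3$ in $B_6(A_2)[6,6]$. The fifth row gives $\ZZ/3$ in each of $B_2(A_3)[3,3,3]$ and $B_3(A_3)[3,3,3]$. These are exactly the groups in Tables 1 and 2 of \cite{BEJKL}.

The jumps in dimension agree as well. For instance, the coefficient of $t^{(4,2,2)}$ in $\Delta_2$ is $q-q^2+2q^3-2q^4$. This matches the jumps $1,-1,2,-2$ found there in $B_2$, $B_4$, $B_5$, $B_6$.

\section{Further work}

1. When $(*)$ fails, the integral De Rham cohomology has elements of order $p^2$. The torsion is still $E^{2k+1}/Y^{2k+1}$, but finding it requires the higher differentials over $\ZZ$, which we have not computed.

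2. For $n\ge4$ the series $L_\ell$ and $L'_\ell$ differ even over $\QQ$, as Theorem \ref{b2} shows for $\ell=3$. Since our results for $B'_\ell$ hold for all $n$, the remaining problem is to understand the groups $L'_\ell/L_\ell$ over $\ZZ$. By \cite{Kr}, torsion of a different kind appears for $n\ge5$.

3. It would be natural to carry the spectral sequence over to free superalgebras, and to compare the outcome with the tables in \cite[Section 6]{BEJKL}.

\end{document}
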